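\documentclass[twocolumn]{autart}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of Multi-Agent Tracking with an Active Leader
and Variable Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{keyword}
Multi-agent systems, active leader, switching topology, common
Lyapunov function.
\end{keyword}

\begin{abstract}
This note gives a short proof of the theorem of Hong, Hu and Gao on
tracking a leader of unmeasured velocity over a switching network.
After one substitution, the two error variables are coupled
skew-symmetrically, so their sum of squares is a Lyapunov function
whose decay rate can be read off. The proof covers known and unknown
leader inputs, and it treats intermittently connected graphs without
a dwell time. It also lowers the required gain to a threshold that
cannot be reduced in general.
\end{abstract}

\end{frontmatter}

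\section{Introduction}

Neighbor-based rules can bring a group of agents to agreement even
when their links change with time (Jadbabaie, Lin, \& Morse, 2003;
Olfati-Saber \& Murray, 2004). Hong, Hu, and Gao (2006) added a
velocity estimator to such a rule in order to follow an accelerating
leader. Their main theorem says that, above an explicit gain and
over connected switching graphs, the tracking error is ultimately
bounded, and tends to zero if the leader's input is known. Their
Lyapunov function has a derivative with a cross term. They control
it with a Schur complement, compute the spectrum of a block matrix,
and use a monotonicity argument to get a rate common to all graphs.

The Schur complement argument recurs in Hong, Chen, and Bushnell
(2008) and in Hu and Feng (2010). For general linear leaders, Gao,
Tang, Chen, and Zhang (2011) obtain the gains from a Riccati
equation, and Tang (2015) obtains them from a matrix inequality and
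then diagonalizes each graph matrix. Chen, Liu, and Huang (2026)
design gains for jointly connected graphs. These three works
construct suitable gains, whereas the theorem in question concerns
every gain in a prescribed range. The closest work in spirit to this
note is Junussov (2014), who applies the passification lemma (see
Fradkov, 2003) on a fixed graph. For double integrators, his
sufficient condition is the analogue of (\ref{gain}) below with
$\gamma=1$.

Here the theorem is derived from the single identity (\ref{key}),
with no Schur complement, block spectrum, matrix inequality or
passivity lemma. The ingredients are classical. The substitution is
that of reduced-order observers (Luenberger, 1971) and of the normal
form for relative degree one (Byrnes, Isidori, \& Willems, 1991).
Related combinations of position and velocity are used in
second-order consensus (e.g., Psillakis, 2018), and cancellation of
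cross terms is familiar from backstepping (Krsti\'c,
Kanellakopoulos, \& Kokotovi\'c, 1995). The point of this note is
that, with the right scaling, the cancellation is exact for the
unmodified controller of Hong {\it et al.} (2006), and that this
alone covers their whole range of gains.

\section{Problem Formulation}

The model is that of Hong {\it et al.} (2006). Let
$\mathcal S=\{\bar{\mathcal G}_p:p\in\mathcal P\}$ be a finite
family of graphs on $n$ agents and a leader, for instance the family
of all topologies. In each graph, $a_{ij}=a_{ji}$ is a fixed
positive weight if the distinct agents $i$ and $j$ are linked, and
is zero otherwise. Likewise, $b_i$ is a fixed positive weight if
agent $i$ is linked to the leader, and is zero otherwise. Call
$\bar{\mathcal G}_p$ {\it connected} if every agent has a path to
the leader. Define the symmetric matrix $M_p\in R^{n\times n}$, the
Laplacian of the agents plus ${\rm diag}(b_i)$, by
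$$
(M_py)_i=\sum_j a_{ij}(y_i-y_j)+b_iy_i .
$$
The graph at time $t$ is $\bar{\mathcal G}_{\sigma(t)}$, where
$\sigma:[0,\infty)\to\mathcal P$ is piecewise constant.

The agents and the leader have positions in $R^2$ and obey
$$
\dot x_i=u_i,\qquad \dot x_0=v_0,\qquad \dot v_0=a_0(t)+\delta(t).
$$
The agents know $a_0$, but not $v_0$ or $\delta$, and
$\|\delta(t)\|\le\bar\delta$. Norms are Euclidean, inputs are
locally integrable, and differential equations hold almost
everywhere. Agent $i$ keeps an estimate $v_i$ of $v_0$ and applies
\begin{equation}
\label{law}
\begin{split}
&u_i=-ke_i+v_i,\qquad \dot v_i=a_0-\gamma ke_i,\\
&e_i=\sum_j a_{ij}(t)(x_i-x_j)+b_i(t)(x_i-x_0),
\end{split}
\end{equation}
with constant gains $k,\gamma>0$.

Stack the errors $x_i-x_0$ into $\bar x$ and the errors $v_i-v_0$
into $\bar v$, and write $\epsilon=(\bar x,\bar v)$. With
$H=kM_{\sigma(t)}\otimes I_2$ and $d={\bf 1}\otimes\delta$, the
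closed loop is
\begin{equation}
\label{error}
\dot{\bar x}=-H\bar x+\bar v,\qquad
\dot{\bar v}=-\gamma H\bar x-d,
\end{equation}
where $\|d\|\le\sqrt n\,\bar\delta$.

\section{Main Results}

Graphs that stay connected are treated first, and intermittent
connection afterwards. Only one standard fact about graphs is
needed.

\begin{lem}
\label{lem1} Every $M_p$ is positive semidefinite, and it is
positive definite when $\bar{\mathcal G}_p$ is connected.
\end{lem}

Proof: We have
$$
y^TM_py=\sum_{i<j}a_{ij}(y_i-y_j)^2+\sum_i b_iy_i^2\ge0 .
$$
If this vanishes, then $y$ is constant along paths of agents and is
zero at agents linked to the leader. In a connected graph this
forces $y=0$. \hfill\rule{4pt}{8pt}

Let $\bar\lambda$ be the least eigenvalue among the matrices $M_p$
of the connected graphs in $\mathcal S$. It is positive because
$\mathcal S$ is finite. Hong {\it et al.} (2006) assume
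\begin{equation}
\label{old}
0<\gamma<1,\qquad k\bar\lambda>\frac1{4\gamma(1-\gamma^2)} .
\end{equation}
Since $4\gamma^2(1-\gamma^2)\le1$, this implies
\begin{equation}
\label{gain}
k\bar\lambda>\gamma>0 .
\end{equation}
Their main theorem is therefore contained in the next statement.
(They write $\lim$ for the upper limit in (\ref{bound}).)

\begin{thm}
\label{thm1} Assume (\ref{gain}), and put
$\rho=\min\{k\bar\lambda-\gamma,\gamma\}$. If the graph is
connected at all times, then every solution of (\ref{error})
satisfies
\begin{equation}
\label{bound}
\limsup_{t\to\infty}\|\epsilon(t)\|\le C
=\frac{\sqrt{n(1+2\gamma^2)}}{\gamma\rho}\,\bar\delta .
\end{equation}
If $\bar\delta=0$, then $\epsilon(t)\to0$ exponentially.
\end{thm}

Proof: Put $z=\bar v/\gamma-\bar x$ and $w=(\bar x,z)$. Then
(\ref{error}) reads
\begin{equation}
\label{skew}
\begin{split}
\dot{\bar x}&=-(H-\gamma I)\bar x+\gamma z,\\
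\dot z&=-\gamma\bar x-\gamma z-d/\gamma .
\end{split}
\end{equation}
First let $d=0$. The terms $\pm\gamma\bar x^Tz$ cancel, leaving
\begin{equation}
\label{key}
\frac12\frac{\rm d}{{\rm d}t}\|w\|^2
=-\bar x^T(H-\gamma I)\bar x-\gamma\|z\|^2 .
\end{equation}
As $H\ge k\bar\lambda I$, this is at most $-\rho\|w\|^2$. So the
transition matrix of (\ref{skew}) satisfies
$\|\Phi(t,s)\|\le e^{-\rho(t-s)}$ for $t\ge s$. For general $d$,
variation of constants gives
\begin{equation}
\label{iss}
\|w(t)\|\le e^{-\rho t}\|w(0)\|
+\frac{\sqrt n\,\bar\delta}{\gamma\rho}.
\end{equation}
Both claims follow, because
$\|\epsilon\|^2=\|\bar x\|^2+\gamma^2\|\bar x+z\|^2
\le(1+2\gamma^2)\|w\|^2$. \hfill\rule{4pt}{8pt}

In these coordinates, the Lyapunov function of Hong {\it et al.}
(2006) is $(1-\gamma^2)\|\bar x\|^2+\gamma^2\|z\|^2$. Its unequal
weights leave the term $2\gamma(1-2\gamma^2)\bar x^Tz$ in the
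derivative. Equal weights remove this term, and with it the block
matrix analysis and the restriction $\gamma<1$.

The same identity gives their second theorem, in which the graph may
be disconnected part of the time. Fix $T>0$ and $0\le T^d<T$, and
put $T^c=T-T^d$.

\begin{thm}
\label{thm2} Assume (\ref{gain}). Suppose that in each interval
$[jT,(j+1)T)$, $j=0,1,\dots$, the graph is disconnected for a total
time of at most $T^d$, and that
$$
\mu=(\rho T^c-\gamma T^d)/T>0 .
$$
Then the conclusions of Theorem \ref{thm1} hold with $C$ multiplied
by $K\rho/\mu$, where $K=e^{2(\rho+\gamma)T^d}$.
\end{thm}

Proof: While the graph is disconnected we still have $H\ge0$, so the
right side of (\ref{key}) is at most $\gamma\|w\|^2$. An interval
$[s,t]$ meets at most $(t-s)/T+2$ of the given intervals, so its
disconnected time $D$ is at most $(t-s)T^d/T+2T^d$. Hence
$$
\|\Phi(t,s)\|\le e^{-\rho(t-s-D)+\gamma D}\le Ke^{-\mu(t-s)} .
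$$
Variation of constants now gives (\ref{iss}) with $\mu$ in place of
$\rho$ and with the right side multiplied by $K$.
\hfill\rule{4pt}{8pt}

Both theorems are now proved. The rest of this section compares
constants and shows that (\ref{gain}) is sharp.

\begin{rem}
Under (\ref{old}), the original proofs give the decay rate
$\beta=\bar\mu/(2+2\gamma)$, where $\bar\mu$ is the least eigenvalue
of
$$
\begin{pmatrix}2(1-\gamma^2)k\bar\lambda&-1\\-1&2\gamma\end{pmatrix}.
$$
In the intermittent case they require a dwell time and
$\beta T^c>\alpha T^d$, where
$\alpha=2(\sqrt{1+\gamma^2}-\gamma)/(1-\gamma)\ge2$. The Rayleigh
quotients at $(0,1)$ and $(1,\gamma)$ are at most $2\gamma$ and
$2(k\bar\lambda-\gamma)$, so $\beta\le\rho/(1+\gamma)$. Thus $\rho$
is a faster rate, and every switching signal admitted there has
$\mu>0$.
\end{rem}

\begin{rem}
The original statements leave $C$ unspecified. For connected graphs
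the original proof yields
$C_0=\frac{1+\gamma}{(1-\gamma)\beta}\sqrt n\,\bar\delta$, once the
factor $\sqrt n$ in $\|d\|$ is restored. This can be smaller than
the constant in (\ref{bound}), but it also follows from (\ref{iss}).
Let $X,Y$ be the upper limits of $\|\bar x\|,\|\bar v\|$, and let
$W=\sqrt n\,\bar\delta/\rho$. By (\ref{iss}), $Y\le\gamma X+W$ and
$Y\le\sqrt2\,W$. By (\ref{old}) and the first equation of
(\ref{error}), $X\le Y/(k\bar\lambda)\le4\gamma Y$. So
$\limsup\|\epsilon\|\le\sqrt{1+16\gamma^2}\,Y$. This is at most
$(1+2\gamma)W/(1-\gamma)$ if $\gamma\le1/4$, and at most $8\gamma W$
if $\gamma\ge1/4$. Both values are at most
$(1+\gamma)^2W/(1-\gamma)\le C_0$, the second because
$(3\gamma-1)^2\ge0$.
\end{rem}

Finally, no lower threshold for $k\bar\lambda$ works for all finite
families of graphs. The example uses rotating coefficients, a
classical source of instability (Markus \& Yamabe, 1960), realized
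here by switching among matchings.

\begin{prop}
\label{prop1} Let $k,\lambda,\gamma>0$ with $k\lambda<\gamma$. There
are a number $n$, a family $\mathcal S$ of connected graphs with
$\bar\lambda=\lambda$, and a periodic $\sigma$ for which
(\ref{error}) with $d=0$ has an unbounded solution.
\end{prop}

Proof: Write ${\rm i}=\sqrt{-1}$, and let $*$ denote conjugation.
Take $s=\eta+{\rm i}\omega$ with $0<\eta<\gamma-k\lambda$, and put
$$
h=-\frac{s^2}{s+\gamma}=\gamma-s-\frac{\gamma^2}{s+\gamma}.
$$
Fix $\omega>0$ so large that $c=h-k\lambda$ has positive real part,
and let $\kappa=|c|^2/(c+c^*)>0$. On $\mathbb C^2$, consider the
real-linear system
\begin{equation}
\label{rot}
\begin{split}
&\dot\xi=-A_\theta\xi+\zeta,\qquad\dot\zeta=-\gamma A_\theta\xi,\\
&A_\theta\xi=k\lambda\xi+\kappa(\xi-e^{{\rm i}\theta}\xi^*).
\end{split}
\end{equation}
For $\theta=2\omega t$, the function $\xi={\rm i}c^*e^{st}$
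satisfies $A_\theta\xi=h\xi$, so it solves (\ref{rot}) together with
$\zeta=(s+h)\xi$. The transition matrix over $[0,2\pi/\omega]$ thus
has the eigenvalue $e^{2\pi\eta/\omega}>1$.

Now take $\theta=2\pi p(t)/n$ with
$p(t)=\lfloor n\omega t/\pi\rfloor$. The coefficients of (\ref{rot})
remain $2\pi/\omega$-periodic, and they converge uniformly to the
previous ones as $n\to\infty$. For some $n\ge3$, the transition
matrix over this period therefore still has spectral radius above
$1$, and (\ref{rot}) has an unbounded solution $(\xi,\zeta)$.

Label the agents and the graphs modulo $n$. In $\bar{\mathcal G}_p$,
link every agent to the leader with weight $\lambda$, and link $j$
to $p-j$ with weight $\kappa/k$ whenever these agents differ. Each
$M_p$ is $\lambda I$ plus a Laplacian, so $\bar\lambda=\lambda$. The
real-linear map $J:\mathbb C\to R^n$ given by
$(J\xi)_j={\rm Re}(\xi e^{-2\pi{\rm i}j/n})$ is injective, and
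$$
(J\xi)_{p-j}=\big(J(e^{2\pi{\rm i}p/n}\xi^*)\big)_j .
$$
Hence $kM_pJ=JA_{2\pi p/n}$. With $\sigma(t)=p(t)\bmod n$, the pair
$\bar x=J\xi\otimes(1,0)^T$, $\bar v=J\zeta\otimes(1,0)^T$ is an
unbounded solution of (\ref{error}). \hfill\rule{4pt}{8pt}

\section{Conclusions}

Both tracking theorems of Hong {\it et al.} (2006) follow from
differentiating $\|\bar x\|^2+\|\bar v/\gamma-\bar x\|^2$. The
argument needs only $k\bar\lambda>\gamma$, and Proposition
\ref{prop1} shows that this threshold cannot be lowered uniformly
over networks. A particular family of graphs may admit smaller
gains, a question not addressed here.

\section*{References}
\begin{description}
{\small

\item Byrnes, C. I., Isidori, A., \& Willems, J. C. (1991).
Passivity, feedback equivalence, and the global stabilization of
minimum phase nonlinear systems, {\it IEEE Trans. Automatic
Control}, {\it 36}(11), 1228-1240.

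\item Chen, Y., Liu, T., \& Huang, J. (2026). Leader-following
consensus over jointly connected switching networks is achievable
for exponentially unstable linear systems, arXiv:2602.07975.

\item Fradkov, A. L. (2003). Passification of non-square linear
systems and feedback Yakubovich-Kalman-Popov lemma, {\it European
Journal of Control}, {\it 9}(6), 577-586.

\item Gao, L., Tang, Y., Chen, W., \& Zhang, H. (2011). Consensus
seeking in multi-agent systems with an active leader and
communication delays, {\it Kybernetika}, {\it 47}(5), 773-789.

\item Hong, Y., Chen, G., \& Bushnell, L. (2008). Distributed
observers design for leader-following control of multi-agent
networks, {\it Automatica}, {\it 44}(3), 846-850. Extended version:
arXiv:1801.00258.

\item Hong, Y., Hu, J., \& Gao, L. (2006). Tracking control for
multi-agent consensus with an active leader and variable topology,
{\it Automatica}, {\it 42}(7), 1177-1182. arXiv:0705.0403.

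\item Hu, J., \& Feng, G. (2010). Distributed tracking control of
leader-follower multi-agent systems under noisy measurement, {\it
Automatica}, {\it 46}(8), 1382-1387. arXiv:1108.1855.

\item Jadbabaie, A., Lin, J., \& Morse, A. S. (2003). Coordination
of groups of mobile autonomous agents using nearest neighbor rules,
{\it IEEE Trans. Automatic Control}, {\it 48}(6), 988-1001.

\item Junussov, I. A. (2014). Static consensus in passifiable linear
networks, arXiv:1402.7274.

\item Krsti\'c, M., Kanellakopoulos, I., \& Kokotovi\'c, P. (1995).
{\it Nonlinear and Adaptive Control Design}, New York: Wiley.

\item Luenberger, D. G. (1971). An introduction to observers, {\it
IEEE Trans. Automatic Control}, {\it 16}(6), 596-602.

\item Markus, L., \& Yamabe, H. (1960). Global stability criteria
for differential systems, {\it Osaka Mathematical Journal}, {\it
12}, 305-317.

\item Olfati-Saber, R., \& Murray, R. M. (2004). Consensus problems
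in networks of agents with switching topology and time-delays, {\it
IEEE Trans. Automatic Control}, {\it 49}(9), 1520-1533.

\item Psillakis, H. E. (2018). PI consensus error transformation for
adaptive cooperative control of nonlinear multi-agent systems,
arXiv:1803.09362.

\item Tang, Y. (2015). Robust consensus tracking of heterogeneous
multi-agent systems under switching topologies, arXiv:1508.03124.

}
\end{description}
\end{document}
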